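\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\w}{\widehat}
\newcommand{\nof}{{L^p(\sigma;\ell^2)}}
\newcommand{\nog}{{L^{p'}(\omega)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\title[A two-weight inequality by induction]
{An inductive proof of the two-weight inequality between $L^p(\ell^2)$ and $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyt\"onen and Vuorinen that two testing
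conditions characterize the boundedness of a positive dyadic operator from
$L^p(\sigma;\ell^2)$ to $L^p(\omega)$, $p\in[2,\infty)$. The proof is a single
induction on the size of a cube. It rests on H\"older's inequality, and uses no
Carleson embedding theorem, maximal function or parallel stopping cubes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a mixed-norm inequality that Hyt\"onen and Vuorinen \cite{HV}
isolated as a model for the two-weight problem of the Hilbert transform in $L^p$.
Its scalar ancestor is the bilinear embedding theorem, a dyadic counterpart of a
theorem of Sawyer \cite{Sawyer}. That result is due to Nazarov, Treil and Volberg
\cite{NTV} for $p=2$ and to Lacey, Sawyer and Uriarte-Tuero \cite{LSU} in general,
and simpler proofs were found by Treil \cite{Treil} and Hyt\"onen \cite{Hytonen}.
Our aim is to prove the mixed-norm theorem with fewer tools than the last two
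proofs use in the scalar case.

We begin with the setting. Let $\sigma$ and $\omega$ be locally finite Borel
measures on $\R^n$, and let $\eta:=\sum_{k\in\Z}\delta_{2^k}$. For non-negative
$\sigma\times\eta$-measurable functions $f,h$ on $\R^n\times(0,\infty)$ put
\[
 |f|_{\ell^2}(x):=\Big(\int f(x,t)^2\ud\eta(t)\Big)^{1/2},\qquad
 \pair{f}{h}:=\iint fh\ud\eta\ud\sigma,
\]
and let $\|f\|_\nof$ be the $L^p(\sigma)$ norm of $|f|_{\ell^2}$. We write $\D$ for
the standard dyadic cubes, $\ell(Q)$ for the side length of $Q$,
$\w Q:=Q\times(0,\ell(Q)]$ for its Carleson box, and $p':=p/(p-1)$.

Fix numbers $\lambda_Q\ge0$, $Q\in\D$, and a $\sigma\times\eta$-measurable function
$\mu\geq0$. Set $\mu_Q:=1_{\w Q}\mu$. As in \cite{HV}, it is a standing assumption that
\[
 m(Q):=\int|\mu_Q|_{\ell^2}^{p'}\ud\sigma<\infty,\qquad Q\in\D.
\]
For $f$ as above and a Borel function $g\geq0$ on $\R^n$, consider
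\[
 \Lambda(f,g):=\sum_{Q\in\D}\lambda_Q\pair{f}{\mu_Q}\int_Qg\ud\omega,
\]
and let $\Lambda_R(f,g)$ be the part of this sum where $Q\subset R$. Denote by
$\|\Lambda\|\in[0,\infty]$ the best constant in
\[
 \Lambda(f,g)\le\|\Lambda\|\,\|f\|_\nof\|g\|_\nog,\qquad f,g\ge0.
\]
By duality, this is the norm of
$f\mapsto\sum_Q\lambda_Q\pair{f}{\mu_Q}1_Q$ from $\nof$ to $L^p(\omega)$.
The test functions are
\[
 \varphi_Q:=|\mu_Q|_{\ell^2}^{p'-2}\mu_Q,
\]
taken to be zero where $|\mu_Q|_{\ell^2}$ is zero or infinite.

\begin{theorem}[Hyt\"onen and Vuorinen \cite{HV}]\label{thm:main}
Let $p\in[2,\infty)$, and let $\T,\T^*\in[0,\infty]$ be the best constants in
\begin{align}
 \Lambda_Q(\varphi_Q,g)&\le\T\,\|\varphi_Q\|_\nof\|g\|_\nog,\label{test1}\\
 \Lambda_Q(f,1_Q)&\le\T^*\|f\|_\nof\|1_Q\|_\nog,\label{test2}
\end{align}
where $Q\in\D$ and $f,g\geq0$ are arbitrary. Then
\[
 \max(\T,\T^*)\le\|\Lambda\|\le640\,p\,\max(\T,\T^*).
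\]
In particular, $\Lambda$ is bounded exactly when $\T+\T^*<\infty$.
\end{theorem}

The constant is left implicit in \cite{HV}. Its linear growth in $p$ cannot be
avoided; see Example \ref{ex:sharp}.

The proof in \cite{HV} follows the parallel stopping cubes argument of
\cite{Hytonen}. It builds one stopping tree for $f$ and another for $g$, sums over
pairs of cubes from the two trees, and uses both the dyadic Carleson embedding
theorem and a new mixed-norm version of it. We instead bound $\Lambda_R(f,g)$ by
induction on $\ell(R)$. In each step we compare suitably normalized averages of $f$
and $g$ on $R$, and select one generation of stopping cubes for the function with the
larger average only. The induction closes because this larger average is
\emph{subtracted} from the bound being proved. There are no two trees to compare, and
no sum over generations to estimate.

Several ingredients are borrowed. Lemma \ref{lem:disjoint}, the stopping condition
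and the packing estimate \eqref{packing} come from \cite{HV}, although our proof of
the last is shorter. Lemma \ref{lem:replace} is a variant of a standard substitution,
also used there. The closest scalar argument is Treil's \cite{Treil}, from which we take
the comparison of the two averages (an idea that he attributes to Nazarov, and
that appears in \cite{NTV}) and its use on the stopping cubes. Treil divides the cubes
into two classes in advance, and treats each class by a stopping tree and the Carleson
embedding theorem. Subtracting a power of an average is a device from Bellman function
proofs such as \cite{NTV}, and recursion over one generation of cubes is familiar from
sparse domination \cite{Lacey}. What we add is the inductive hypothesis
\eqref{induction}, and the observation that the elementary estimate \eqref{gain} can
then replace both embedding theorems. Everything that we use is proved below.

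\section{Three lemmas}\label{sec:lemmas}

Here we abbreviate $\|f\|:=\|f\|_\nof$. The restriction $p\geq2$ is needed only in the
first lemma.

\begin{lem}\label{lem:disjoint}
If $p\geq2$ and $E_i$ are countably many disjoint measurable sets, then
$\sum_i\|1_{E_i}f\|^p\le\|f\|^p$.
\end{lem}

\begin{proof}
Integrate $\sum_ic_i^{p/2}\le(\sum_ic_i)^{p/2}$ with $c_i=|1_{E_i}f|_{\ell^2}^2$.
\end{proof}

In the rest of this section $p\in(1,\infty)$ is arbitrary. So that the results apply
to $g$ as well as to $f$, we include the bottom face in each box,
$\w Q:=Q\times[0,\ell(Q)]$, and allow $\eta$ to be either $\sum_k\delta_{2^k}$ or
$\delta_0$. For the first choice this changes nothing. For the second choice, with
$\mu=1$, the space $\nof$ is just $L^p(\sigma)$, and $\varphi_Q=1_Q$.

Fix $f\geq0$ with $\|f\|<\infty$. The definition of $\varphi_Q$ gives
$\|\varphi_Q\|^p=\pair{\varphi_Q}{\mu_Q}=m(Q)$. We normalize by setting
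\[
 u_Q:=\frac{\varphi_Q}{m(Q)^{1/p}},\qquad a_Q:=\frac{\pair{f}{\mu_Q}}{m(Q)^{1/p'}},
\]
both being zero if $m(Q)=0$. H\"older's inequality reads
$\pair{h}{\mu_Q}\le\|h\|\,m(Q)^{1/p'}$, and we have
\begin{equation}\label{basic}
 \|u_Q\|\le1,\qquad \pair{f}{\mu_Q}=a_Q\pair{u_Q}{\mu_Q},\qquad
 a_Q\le\|1_{\w Q}f\|.
\end{equation}

Let $R\in\D$, and let $\Ss$ be a possibly empty family of disjoint dyadic subcubes of
$R$. Write $\D(R,\Ss)$ for the dyadic cubes $Q\subset R$ that are not contained in any
$S\in\Ss$, and put
\[
 E:=\w R\setminus\bigcup_{S\in\Ss}\w S,\qquad
 N(f):=\Big(4^p\|1_Ef\|^p+\sum_{S\in\Ss}a_S^p\Big)^{1/p}.
\]

\begin{lem}\label{lem:replace}
For every such $\Ss$ there is $\tilde f\geq0$ with $\|\tilde f\|\le\frac54N(f)$ and
$\pair{\tilde f}{\mu_Q}=\pair{f}{\mu_Q}$ for all $Q\in\D(R,\Ss)$.
\end{lem}

\begin{proof}
Take $\tilde f:=1_Ef+\sum_Sa_Su_S$. The cubes $S$ are disjoint, so
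$\|\tilde f\|\le\|1_Ef\|+(\sum_Sa_S^p)^{1/p}\le\frac54N(f)$. If $Q\in\D(R,\Ss)$, then
$\w Q$ is the disjoint union of $\w Q\cap E$ and the boxes $\w S$ with $S\subset Q$.
By \eqref{basic}, $\tilde f\mu$ and $f\mu$ have the same integral over each of these sets.
\end{proof}

\subsection*{Stopping cubes}
We now choose $\Ss$ to suit $f$.

\begin{lem}\label{lem:stop}
If $a_R>0$, there is a family $\Ss$ of disjoint dyadic cubes $S\subsetneq R$ such that
\begin{equation}\label{stop}
 \pair{f}{\mu_Q}\le4a_R\pair{u_R}{\mu_Q}
\end{equation}
for all $Q\in\D(R,\Ss)$, and
\begin{equation}\label{gain}
 a_R\le(3/4)^{1/p'}N(f).
\end{equation}
\end{lem}

\begin{proof}
Let $\Ss$ consist of the maximal dyadic cubes $Q\subset R$ that violate \eqref{stop}.
By \eqref{basic}, $R$ is not one of them, so only \eqref{gain} remains to be proved.
Since $a_Ru_R=\pair{f}{\mu_R}\varphi_R/m(R)$, the choice of $\Ss$ gives
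\[
 \sum_S\pair{\varphi_R}{\mu_S}
 \le\frac{m(R)}{4\pair{f}{\mu_R}}\sum_S\pair{f}{\mu_S}\le\frac14m(R).
\]
For $s\in[0,1]$ we have $s^{p'}\le s\le s^2+\frac14$. Take
$s=|\mu_S|_{\ell^2}/|\mu_R|_{\ell^2}$ (with $0/0:=0$), multiply by
$|\mu_R|_{\ell^2}^{p'}$ and integrate over $S$. This yields
\[
 m(S)\le\pair{\varphi_R}{\mu_S}+\frac14\int_S|\mu_R|_{\ell^2}^{p'}\ud\sigma,
\]
and summing over $S$ we obtain
\begin{equation}\label{packing}
 \sum_Sm(S)\le\frac12m(R).
\end{equation}
Finally, split $\w R$ into $E$ and the boxes $\w S$, and use H\"older's inequality twice:
\begin{align*}
 a_R\,m(R)^{1/p'}=\pair{f}{\mu_R}
 &\le\|1_Ef\|\,m(R)^{1/p'}+\sum_Sa_S\,m(S)^{1/p'}\\
 &\le N(f)\Big(4^{-p'}m(R)+\sum_Sm(S)\Big)^{1/p'}.
\end{align*}
By \eqref{packing}, the quantity in parentheses is at most $\frac34m(R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\tau:=\max(\T,\T^*)$. Since $\Lambda_Q\le\Lambda$, we have $\tau\le\|\Lambda\|$.
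For the other bound, suppose that $\tau<\infty$. Replacing some $\lambda_Q$ by zero does
not increase $\tau$, so by monotone convergence we may assume that only finitely many
$\lambda_Q$ are non-zero. By homogeneity, it is enough to show that
$\Lambda(f,g)\le40p\tau$ whenever $f,g\geq0$ and $\|f\|_\nof=\|g\|_\nog=\frac14$.

Lemmas \ref{lem:replace} and \ref{lem:stop} apply to $f$. They also apply to $g$, with
$(p',\omega,\delta_0,1)$ in place of $(p,\sigma,\eta,\mu)$. In that case $u_Q$, $a_Q$ and
$N(f)$ become
\begin{gather*}
 v_Q:=\omega(Q)^{-1/p'}1_Q,\qquad b_Q:=\omega(Q)^{-1/p}\int_Qg\ud\omega,\\
 N(g):=\Big(4^{p'}\|1_{R\setminus\bigcup\Ss}\,g\|_\nog^{p'}
        +\sum_{S\in\Ss}b_S^{p'}\Big)^{1/p'}.
\end{gather*}
Define
\[
 e(Q):=4^p\|1_{\w Q}f\|_\nof^p+4^{p'}\|1_Qg\|_\nog^{p'},\qquad
 w(Q):=\max\big(a_Q^p,b_Q^{p'}\big).
\]
By \eqref{basic}, $w(Q)\le e(Q)$. We claim that
\begin{equation}\label{induction}
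 \Lambda_R(f,g)\le20p\tau\,\big(e(R)-w(R)\big),\qquad R\in\D.
\end{equation}
The theorem follows by summing \eqref{induction} over the maximal cubes $R$ with
$\lambda_R\neq0$, for which $\sum_Re(R)\le2$ by Lemma \ref{lem:disjoint}.

We prove \eqref{induction} by induction on $\ell(R)$. It holds whenever
$\Lambda_R(f,g)=0$, and hence for all sufficiently small cubes. So assume that it holds
for all cubes smaller than $R$, and that $\Lambda_R(f,g)>0$; then $a_R,b_R>0$. Let $\Ss$
be given by Lemma \ref{lem:stop}, applied to $f$ if $a_R^p\geq b_R^{p'}$ and to $g$
otherwise. With this one family $\Ss$, form $N(f)$ and $N(g)$, and the functions
$\tilde f$ and $\tilde g$ of Lemma \ref{lem:replace}. Put
\[
 M:=e(R)-\sum_{S\in\Ss}\big(e(S)-w(S)\big).
\]
Lemma \ref{lem:disjoint} gives
\[
 4^p\|1_Ef\|_\nof^p+4^{p'}\|1_{R\setminus\bigcup\Ss}\,g\|_\nog^{p'}
 +\sum_{S\in\Ss}e(S)\le e(R).
\]
Thus the series defining $M$ converges, and
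\begin{equation}\label{NM}
 N(f)^p\le M,\qquad N(g)^{p'}\le M,\qquad\text{whence}\qquad N(f)N(g)\le M.
\end{equation}
Write $\Lambda_R(f,g)=I+\sum_{S\in\Ss}\Lambda_S(f,g)$, where
\[
 I:=\sum_{Q\in\D(R,\Ss)}\lambda_Q\pair{f}{\mu_Q}\int_Qg\ud\omega.
\]

If $a_R^p\geq b_R^{p'}$, then \eqref{stop} and Lemma \ref{lem:replace} allow us to replace
$f$ by $4a_Ru_R$ and $g$ by $\tilde g$ in $I$. By \eqref{test1} and \eqref{gain},
\[
 I\le4a_R\Lambda_R(u_R,\tilde g)\le5\T N(f)N(g),\qquad w(R)\le(3/4)^{p-1}N(f)^p.
\]
Otherwise we replace $g$ by $4b_Rv_R$ and $f$ by $\tilde f$. By \eqref{test2} and
\eqref{gain} for $g$,
\[
 I\le4b_R\Lambda_R(\tilde f,v_R)\le5\T^*N(f)N(g),\qquad w(R)\le(3/4)^{p'-1}N(g)^{p'}.
\]
Both $p-1$ and $p'-1$ are at least $1/p$, and $(3/4)^{1/p}\le1-\frac1{4p}$. In either
case, then, \eqref{NM} gives $I\le5\tau M$ and $M\le4p(M-w(R))$. Combining these with
the inductive hypothesis for the cubes $S$, we get
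\begin{align*}
 \Lambda_R(f,g)
 &\le20p\tau\Big(M-w(R)+\sum_{S\in\Ss}\big(e(S)-w(S)\big)\Big)\\
 &=20p\tau\,\big(e(R)-w(R)\big).
\end{align*}
This proves \eqref{induction}, and with it Theorem \ref{thm:main}.\qed

\section{Open problems and discussion}

We close with two examples that mark the limits of Theorem \ref{thm:main}; they play no
part in its proof. In both, $n=1$, $\omega$ is Lebesgue measure and $Q_k:=[0,2^{-k})$. For a
set $J$ of non-negative integers we take
\[
 \lambda_{Q_k}:=m(Q_k)^{-1/p'}\omega(Q_k)^{-1/p},\qquad k\in J,
\]
and all other $\lambda_Q$ equal to zero. Then $\Lambda(f,g)=\sum_{k\in J}a_{Q_k}b_{Q_k}$,
and only the cubes $Q_j$ with $j\in\Z$, $j\le\sup J$, need to be tested. Let $k\in J$,
$k\geq j$. For $g=v_{Q_j}$ we have $b_{Q_k}=2^{(j-k)/p'}$, and in both examples we will have
\begin{equation}\label{decay}
 a_{Q_k}=2^{j-k}\qquad\text{for }f=u_{Q_j}.
\end{equation}
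Since always $a_Q\le\|f\|_\nof$ and $b_Q\le\|g\|_\nog$, it follows that
\begin{equation}\label{extest}
 \T\le2,\qquad\T^*\le(1-2^{-1/p'})^{-1}.
\end{equation}

\begin{ex}[The factor $p$ is necessary]\label{ex:sharp}
Let $p\geq2$, $K:=\lfloor p\rfloor$ and $J:=\{0,\dots,K\}$. Take
$\mathrm{d}\sigma:=p|x|^{p-1}\ud x$ and $\mu(x,t):=1_{\{2^{-K}\}}(t)$. For $k\le K$ we have
$\varphi_{Q_k}=\mu_{Q_k}$ and $m(Q_k)=2^{-kp}$. This gives \eqref{decay}, so
$\max(\T,\T^*)\le4$. Now let $f:=\max_{k\in J}u_{Q_k}$ and $g:=v_{Q_K}$. Since $f$ lives
on a single level $t$, we have $\|f\|_\nof^p\le K+1$, while $\|g\|_\nog=1$. For $k\in J$
we have $a_{Q_k}\geq1$ and $b_{Q_k}=2^{(k-K)/p}\geq\frac12$. Hence
$\|\Lambda\|\geq\frac12(K+1)^{1/p'}\geq\frac12p^{1-1/p}\geq p/3$.
\end{ex}

\begin{ex}[The two tests do not suffice for $p<2$]
Let $p\in(1,2)$, $J:=\{0,1,2,\dots\}$, $\sigma:=\delta_0$ and $\mu(x,t):=t$. Then
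$\nof=\ell^2$, $m(Q_k)^{1/p'}=2^{1-k}/\sqrt3$ and $u_{Q_j}=\mu_{Q_j}/m(Q_j)^{1/p'}$. Again
\eqref{decay} and \eqref{extest} hold. Given an integer $K\geq1$, let $f$ be the indicator of
the levels $t=2^{-k}$, $0\le k<K$, and let $g:=\max_{0\le k<K}v_{Q_k}$. Then
$\|f\|_\nof=K^{1/2}$ and $\|g\|_\nog\le K^{1/p'}$, while $a_{Q_k}\geq\sqrt3/2$ and
$b_{Q_k}\geq1$ for $0\le k<K$. Thus $\|\Lambda\|\geq\frac{\sqrt3}{2}K^{1/p-1/2}$ for every
$K$, and $\Lambda$ is unbounded.
\end{ex}

The second example is of the same nature as the known failure of Sawyer's conditions
from $L^p$ to $L^q$ when $q<p$; see \cite{HHL}. For $p\in(1,2)$, Hyt\"onen and Vuorinen ask
whether stronger, quadratic testing conditions characterize the boundedness of $\Lambda$
\cite[Question 4.1]{HV}. Our argument depends on Lemma \ref{lem:disjoint} and does not
answer this. A proof of their related conjecture on quadratic testing for the Hilbert
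transform is given in a recent preprint of Li, Sawyer, Shen and Wick \cite{LSSW}.

\end{document}
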